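# Two competing SIS viruses on undirected networks have a unique outcome, in the mean-field model and in the exact stochastic process

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies two competing Susceptible–Infected–Susceptible (SIS) viruses, each spreading on its own graph over a common set of nodes. For general parameters, the deterministic bivirus model can have many attractors. We prove that this cannot happen when contacts are reciprocal, which includes every pair of undirected graphs with virus-specific rates. Outside one explicit neutral case, a single equilibrium attracts all trajectories in which both viruses are present. Two eigenvalues identify it, there is at most one coexistence equilibrium, and bistability is impossible. We then transfer this classification to the exact Markov process. Consider arbitrary undirected graphs of large typical degree $m$, subject only to a moment bound on the degrees. From a time that is independent of the network until time $e^{cm}$, the infection profile lies, up to a small error, between the equilibria of two slightly perturbed deterministic models. No expansion or randomness of the graphs is required, and the number of nodes is unrestricted. Both results rest on a cubic comparison inequality that tolerates errors.

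**Key words.** susceptible-infected-susceptible (SIS) model, competitive virus spreading, multilayer networks, global stability, multitype contact process

**AMS subject classifications.** 34D23, 37C65, 60K35, 92D30

## 1. Introduction

A basic task of mathematical epidemiology is to predict the long term fate of a disease from its rates of transmission and recovery. For one SIS virus on a network, the deterministic theory is complete. A single eigenvalue decides whether the virus dies out or settles at a unique endemic level [12].

The networked bivirus model asks the same question for two viruses that cannot infect the same host simultaneously. Its nodes may be large groups [3, 20] or individuals [17, 18]. In the second reading, the differential equations are a mean-field approximation of a Markov process, and it is the Markov process that one wants to understand.

The healthy equilibrium and the local stability of the single-virus equilibria are well understood [13, 18, 20]. Generic systems converge from almost every initial condition [20]. The difficulty lies with the coexistence equilibria. Anderson and Ye [1] constrained their number using Poincaré–Hopf theory, gave a four-node system with seven of them, and proposed relating their number explicitly to the parameter matrices.

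Much of the applied literature concerns undirected graphs, with one infection rate and one recovery rate per virus. Prakash et al. [17] argued that the stronger virus takes all when the two graphs agree. For different graphs, Sahneh and Scoglio [18] introduced survival and winning thresholds, and compared them for very weak and very strong viruses. Doshi, Mallick and Eun [5, 6] used monotone systems theory to state a global trichotomy with the same thresholds, without establishing uniqueness of the coexistence equilibrium. Monotonicity cannot settle the matter alone, since the multistable examples in [1] are also monotone.

Less is known about the Markov process. Competition on the complete graph is analysed in [14]. On general networks, the accuracy of mean-field approximations was listed as an open problem in [16]. The error bounds obtained since then [10, 11, 19] concern bounded or short time intervals, so they do not determine which virus persists.

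These gaps motivate our two main results. Theorem 3.1 gives the complete global dynamics of the deterministic model on reciprocal networks. Theorem 4.1 shows that the same equilibrium governs the exact process for exponentially long times, on arbitrary reciprocal networks of large degree. To our knowledge, both the uniqueness in the first theorem and the whole of the second are new.

The idea of using cubic expressions is due to He and Ni [7]. They proved that coexistence states of weakly competing diffusive Lotka–Volterra systems are linearly stable, and Chen, Shi, Shuai and Wu [4] extended this to patch models. Our Lemma 3.6 adapts their computation. For the rest, we use a nonlinear, one-sided inequality that allows zero entries and errors. Combined with an iteration that terminates after a bounded number of steps, it gives convergence estimates independent of the network. This is what makes the stochastic result possible.

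Section 2 introduces the models and a motivating example. Section 3 treats the deterministic model and Section 4 the Markov process. Examples are given in Section 5 and conclusions in Section 6. A concentration estimate is proved in Appendix A.

## 2. Background Material and Epidemic Dynamics

### 2.1. Notation and linear algebra background

For vectors, $a\ge b$ is meant entrywise, $a>b$ adds that $a\ne b$, and $a\gg b$ means strict inequality in every entry. Products, quotients, powers, absolute values and positive parts $a_+$ are entrywise. A scalar added to a vector is added to each entry. For a vector $s$ and a matrix $R$, we write $sR$ for $\operatorname{diag}(s)R$. The spectral radius is $\rho$, and $\mathbf 1_E$ is the indicator vector of a set $E$ of nodes.

Given weights $w\gg0$ with $\sum_i w_i=1$, put
$$\langle a,b\rangle=\sum_i w_ia_ib_i,\qquad \|a\|_q=\langle\mathbf 1,|a|^q\rangle^{1/q}.$$

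Let $R$ be nonnegative and $u\gg0$. The first two facts below come from Perron–Frobenius theory [2], and the third from the Rayleigh principle.

- **(P1)** If $R$ is irreducible, $z>0$ and $Rz\le uz$, then $z\gg0$ and $\rho(u^{-1}R)\le1$. If moreover $\rho(u^{-1}R)=1$, then $Rz=uz$.
- **(P2)** If $R$ is irreducible, $z>0$, $Rz\ge uz$ and $\rho(u^{-1}R)\le1$, then $Rz=uz$ and $\rho(u^{-1}R)=1$. Every solution of $R\phi=u\phi$ is then a multiple of $z$.
- **(P3)** If $R$ is self-adjoint for $\langle\cdot,\cdot\rangle$, then $\rho(u^{-1}R)\le1$ if and only if $\langle\phi,R\phi\rangle\le\langle u\phi,\phi\rangle$ for all $\phi$.

### 2.2. Dynamics of single virus networks

Let $D$ be a positive diagonal matrix of recovery rates, let $B$ be a nonnegative irreducible matrix of infection rates, and put $R=D^{-1}B$. The single virus model is $\dot z=D((1-z)Rz-z)$ on $[0,1]^n$.

**Theorem 2.1** ([12]). *If $\rho(R)\le1$, all trajectories converge to $0$. Otherwise there is exactly one nonzero equilibrium. It satisfies $0\ll\bar z\ll\mathbf 1$ and attracts all nonzero trajectories.*

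We call the limit the *endemic profile* of the virus. It is zero in the first case.

### 2.3. Dynamics of bivirus networks

Virus $k\in\{1,2\}$ has recovery matrix $D_k=\operatorname{diag}(\delta^k_i)$ with $\delta_i^k>0$, and infection matrix $B_k=(\beta^k_{ij})\ge0$. Put $R_k=D_k^{-1}B_k=(r^k_{ij})$. With $x$ and $y$ the vectors of fractions infected by viruses 1 and 2, the model is
$$\dot x=D_1(sR_1x-x),\qquad \dot y=D_2(sR_2y-y),\qquad s=1-x-y. \tag{2.1}$$
The region $\Xi=\{(x,y):x,y\ge0,\ x+y\le\mathbf 1\}$ is forward invariant [13]. Say that $(x,y)$ is *below* $(x',y')$ if $x\le x'$ and $y\ge y'$. The flow preserves this order [20].

**Assumption 2.2** (connectivity). *The matrices $B_1$ and $B_2$ are irreducible.*

**Assumption 2.3** (reciprocity). *There are weights $w$ such that $w_ir^k_{ij}=w_jr^k_{ji}$ for all $i,j$ and for $k=1,2$.*

Thus $R_1$ and $R_2$ are self-adjoint for the same inner product. This holds whenever $B_1,B_2$ are symmetric and $D_1,D_2$ are proportional. It also holds for populations of sizes $N_i$ with $D_k=\delta_kI$ and $\beta^k_{ij}=\beta_kc^k_{ij}$, provided the contact numbers balance: $N_ic^k_{ij}=N_jc^k_{ji}$. No other relation between the two graphs is imposed.

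At an equilibrium we have $s\gg0$, and with $u=1/s$,
$$R_1x=ux,\qquad R_2y=uy. \tag{2.2}$$
Under Assumption 2.2, let $\bar x$ and $\bar y$ be the two endemic profiles. The equilibria are the *healthy equilibrium* $(0,0)$, the *boundary equilibria* $(\bar x,0)$ and $(0,\bar y)$, and any *coexistence equilibria*, which have $x,y\gg0$. The *invasion numbers* are
$$\mathcal I_1=\rho\big((1-\bar y)R_1\big),\qquad \mathcal I_2=\rho\big((1-\bar x)R_2\big).$$
When $\bar x\ne0$, the equilibrium $(\bar x,0)$ is locally stable if $\mathcal I_2<1$ and unstable if $\mathcal I_2>1$ [20]. The same holds with the viruses exchanged.

**Definition 2.4.** An equilibrium is *uninvadable* if $\rho(sR_1)\le1$ and $\rho(sR_2)\le1$.

This is the analogue of a saturated equilibrium in the sense of Hofbauer [9]. By (P1), every coexistence equilibrium is uninvadable. The equilibrium $(\bar x,0)$ is uninvadable exactly when $\mathcal I_2\le1$.

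### 2.4. A motivating example

Take $n=2$, and let $R_2$ be obtained from $R_1$ by exchanging the nodes. Consider the choices
$$\text{(a)}\ \ R_1=\begin{bmatrix}0&4\\3/4&1\end{bmatrix},\qquad\qquad \text{(b)}\ \ R_1=\frac6{11}\begin{bmatrix}4&2\\2&1\end{bmatrix}.$$
Both give $\bar x=(2/3,1/2)$ and $\bar y=(1/2,2/3)$.

In (a), $\mathcal I_1=\mathcal I_2=(1+\sqrt{19})/6<1$. Both boundary equilibria are stable, so the winner depends on the initial condition. In (b), $\mathcal I_1=\mathcal I_2=14/11>1$, so each virus can invade the other. System (b) is reciprocal and system (a) is not. We shall see that no reciprocal network behaves like (a).

### 2.5. The stochastic bivirus process

In the exact model, each node is susceptible or infected by one virus. Let $\xi^k(t)\in\{0,1\}^n$ indicate the nodes infected by virus $k$. Such a node $i$ becomes susceptible at rate $\delta^k_i$. A susceptible node $i$ acquires virus $k$ at rate $(B_k\xi^k)_i$. The equations (2.1) arise by treating different nodes as independent. The exact process eventually loses both viruses, so the question is what it does before then.

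## 3. Main Result

**Theorem 3.1.** *Suppose that Assumptions 2.2 and 2.3 hold, and consider trajectories of (2.1) in $\Xi$ with $x(0)\ne0$ and $y(0)\ne0$. Unless $\bar x=\bar y\ne0$, there is exactly one uninvadable equilibrium, and all these trajectories converge to it.*

*If $\rho(R_1)>1$ and $\rho(R_2)>1$, then exactly one of the following occurs.*

1. *$\mathcal I_1>1\ge\mathcal I_2$. There is no coexistence equilibrium, and the limit is $(\bar x,0)$.*
2. *$\mathcal I_2>1\ge\mathcal I_1$. There is no coexistence equilibrium, and the limit is $(0,\bar y)$.*
3. *$\mathcal I_1>1$ and $\mathcal I_2>1$. There is exactly one coexistence equilibrium. It is locally exponentially stable, and it is the limit.*
4. *$\mathcal I_1=\mathcal I_2=1$ and $\bar x=\bar y$. The uninvadable equilibria are the points $P_\alpha=(\alpha\bar x,(1-\alpha)\bar x)$, $0\le\alpha\le1$, and each trajectory converges to one of them.*

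For undirected graphs with homogeneous rates, items 1 and 2 are stated in [5, 6]. The proof below is independent of those papers. We first establish the comparison inequality, and then apply it to equilibria and to trajectories.

### 3.1. A cubic comparison inequality

**Lemma 3.2.** *Let $R$ be a nonnegative matrix, $z,z'\in[0,1]^n$, $u,u'\in\mathbb R^n$, $\pi,\pi'\ge0$ and $\mu\ge0$. Suppose that*
$$Rz\ge uz-\pi,\qquad Rz'\le u'z'+\pi',$$
*and that $\langle\phi,R\phi\rangle\le\langle u'\phi,\phi\rangle+\mu$ for all $\phi\in[0,1]^n$. Then*
$$\big\langle u-u',(z-z')_+^2\big\rangle\le\|\pi\|_1+2\|\pi'\|_1+\mu .$$

*Proof.* For $\lambda\ge1$, put $v=z-\lambda z'$ and $\phi=v_+\in[0,1]^n$. Since $v\le\phi$ and $\phi v=\phi^2$,
$$\langle\phi,Rv\rangle\le\langle\phi,R\phi\rangle\le\langle\phi,u'v\rangle+\mu .$$
On the other hand, $Rv\ge(u-u')z+u'v-\pi-\lambda\pi'$. Hence
$$\big\langle u-u',\,z(z-\lambda z')_+\big\rangle\le\|\pi\|_1+\lambda\|\pi'\|_1+\mu .$$
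Multiply by $2\lambda^{-3}$ and integrate over $[1,\infty)$. The claim follows from the identity
$$\int_1^\infty 2\lambda^{-3}\,a(a-\lambda b)_+\,d\lambda=(a-b)_+^2,\qquad a,b\ge0. \qquad\square$$

The next lemma explains the choice of the square. It is the step that requires exactly two viruses.

**Lemma 3.3.** *Let $(x,y),(x',y')\in\Xi$ have $s,s'\gg0$. Put $u=1/s$, $u'=1/s'$, $a=(x-x')_+$ and $b=(y'-y)_+$. Then*
$$(u-u')(a^2-b^2)\ge|a-b|^3 .$$

*Proof.* We have $u-u'=uu'\big((x-x')-(y'-y)\big)$ and $uu'\ge\mathbf 1$. Taking positive parts preserves order and does not increase distances. Therefore $(u-u')(a-b)\ge(a-b)^2$. Multiply by $a+b\ge|a-b|$. $\square$

### 3.2. Uniqueness of the uninvadable equilibrium

**Lemma 3.4.** *If there are two distinct uninvadable equilibria, then $\bar x=\bar y\ne0$ and both are of the form $P_\alpha$.*

*Proof.* Call them $(x,y)$ and $(x',y')$, and use the notation of Lemma 3.3. By (2.2) and (P3), Lemma 3.2 applies to each virus with no error terms. It gives
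$$\langle u-u',a^2\rangle\le0,\qquad\langle u'-u,b^2\rangle\le0 .$$
Adding these and using Lemma 3.3 yields $a=b$. Exchanging the two equilibria gives the same identity for the negative parts. Thus $x-x'=y'-y\ne0$ and $u=u'$.

The vector $x-x'$ solves both $R_1\phi=u\phi$ and $R_2\phi=u\phi$. By (P2), both solution spaces equal its span. They contain $x$ and $y$ respectively, so both contain the nonzero vector $x+y=1-1/u$. This vector is therefore the endemic profile of each virus, and $x,y,x',y'$ are multiples of it. $\square$

### 3.3. Upper and lower limits of trajectories

Fix a trajectory as in Theorem 3.1. Let $\hat x,\hat y$ be its entrywise upper limits as $t\to\infty$, and $\check x,\check y$ its entrywise lower limits.

**Lemma 3.5.** *Both $(\hat x,\check y)$ and $(\check x,\hat y)$ are uninvadable equilibria.*

*Proof.* There are constants $C,C'>0$ with $\dot s_i\ge C(1-s_i)-C's_i$. So $s\gg0$ for $t>0$, and $\liminf s_i>0$. By irreducibility, $x,y\gg0$ for $t>0$. The vectors
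$$u=1/(1-\hat x-\check y),\qquad u'=1/(1-\check x-\hat y)$$
are finite and positive.

A bounded differentiable function approaches its upper limit along a sequence of times at which its derivative tends to zero, and likewise for its lower limit [8]. Applying this to each coordinate of (2.1) gives
$$R_1\hat x\ge u\hat x,\quad R_2\check y\le u\check y,\quad R_1\check x\le u'\check x,\quad R_2\hat y\ge u'\hat y. \tag{3.1}$$

We claim that $\rho(u'^{-1}R_1)\le1$. If $\check x\ne0$, this is (P1). Suppose that $\check x=0$ and that the claim fails. Then there are $\phi\gg0$ and $\sigma>0$ with $(1-\hat y-2\sigma)R_1\phi\gg\phi$. Choose $t_0>0$ such that $y\le\hat y+\sigma$ from time $t_0$ on. Scale $\phi$ so that $\phi\le\sigma\mathbf 1$ and $\phi\ll x(t_0)$. At a first later time with $x_i=\phi_i$ for some $i$, (2.1) would give $\dot x_i>0$, which is impossible. Hence $\check x\ge\phi$, a contradiction. In the same way, $\rho(u^{-1}R_2)\le1$.

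Put $a=\hat x-\check x$ and $b=\hat y-\check y$. By (P3) and Lemma 3.2, $\langle u-u',a^2\rangle\le0$ and $\langle u'-u,b^2\rangle\le0$. Lemma 3.3 gives $a=b$, so $u=u'$.

If $\hat x=0$, both inequalities for virus 1 in (3.1) are trivially equalities. Otherwise they are equalities by (P2) and (P1). The same applies to virus 2. $\square$

### 3.4. Stability of a coexistence equilibrium

**Lemma 3.6.** *If $\bar x\ne\bar y$, all eigenvalues of the Jacobian at a coexistence equilibrium have negative real part.*

*Proof.* After the sign of the $y$ coordinates is reversed, the Jacobian is irreducible with nonnegative off-diagonal entries. Its rightmost eigenvalue $\lambda$ is therefore real, and there are $\phi,\psi\gg0$ with
$$\lambda\phi=D_1\big(sR_1\phi-\phi-(\phi-\psi)ux\big),\qquad \lambda\psi=D_2\big(sR_2\psi-\psi-(\psi-\phi)uy\big).$$
Suppose that $\lambda\ge0$. Then $R_1\phi-u\phi\ge u^2x(\phi-\psi)$. Put $v=\phi/x$ and take the inner product with $\phi^2/x$. By (2.2) and reciprocity,
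$$\langle u^2,(\phi-\psi)\phi^2\rangle\le-\tfrac12\sum_{i,j}w_ir^1_{ij}x_ix_j(v_i-v_j)^2(v_i+v_j).$$
There is a corresponding inequality for $\langle u^2,(\psi-\phi)\psi^2\rangle$. The two left sides add to $\langle u^2,(\phi-\psi)^2(\phi+\psi)\rangle\ge0$, so both right sides vanish and $\phi=\psi$. By connectivity, $\phi$ is proportional to both $x$ and $y$. Then $x+y$ is the endemic profile of both viruses, a contradiction. $\square$

### 3.5. Completion of proof of Theorem 3.1

Unless $\bar x=\bar y\ne0$, Lemmas 3.4 and 3.5 show that there is exactly one uninvadable equilibrium and that the trajectory converges to it. If $\bar x=\bar y\ne0$, then $\mathcal I_1=\mathcal I_2=1$ and every $P_\alpha$ is uninvadable. By Lemma 3.4, there are no others.

Now let $\rho(R_1),\rho(R_2)>1$. If both invasion numbers are at most 1, the two boundary equilibria are uninvadable, and Lemma 3.4 places us in case 4. Cases 1–3 follow from the remarks after Definition 2.4 and from Lemma 3.6.

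It remains to prove convergence in case 4. Here $(\hat x,\check y)=P_\alpha$ and $(\check x,\hat y)=P_{\alpha'}$ with $\alpha'\le\alpha$. Suppose that $\alpha'<\alpha$. The $\omega$-limit set lies below $P_\alpha$ and contains a point with $x_1=\alpha\bar x_1$. Consider the complete orbit that passes through this point at time 0. Along it, the nonnegative vectors $a=\alpha\bar x-x$ and $b=y-(1-\alpha)\bar x$ satisfy
$$\dot a=D_1\big((1-\bar x)R_1a-a+(b-a)R_1x\big).$$
If $a(t)\ne0$ for some $t<0$, irreducibility would give $a(0)\gg0$. Hence $a=0$ for $t\le0$, and the equation then forces $b=0$. So $P_\alpha$ is a limit point of the original trajectory. That trajectory therefore lies above $P_{(\alpha+\alpha')/2}$ at some time, and by monotonicity at all later times. This contradicts $\check x=\alpha'\bar x$. $\square$

### 3.6. Consequences of Theorem 3.1

On reciprocal networks there are no periodic orbits. Outside case 4, the number of coexistence equilibria counted in [1] is zero or one. The theorem also orders the two thresholds of [18] for all infection rates.

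**Corollary 3.7.** *Adopt Assumptions 2.2 and 2.3. Let $R_1=\tau A$, with $A$ and virus 2 fixed and $\rho(R_2)>1$. Put $\tau_s=1/\rho((1-\bar y)A)$, and let $\tau_w$ be the value of $\tau$ at which $\mathcal I_2=1$. Then $\tau_s\le\tau_w$, with equality if and only if $\bar y$ is an eigenvector of $(1-\bar y)A$. Virus 2 wins for $\tau<\tau_s$, virus 1 wins for $\tau>\tau_w$, and they coexist at a unique equilibrium for $\tau_s<\tau<\tau_w$.*

*Proof.* We have $\mathcal I_1=\tau/\tau_s$. For $\tau>1/\rho(A)$, the profile $\bar x$ increases continuously from $0$ to $\mathbf 1$, so $\mathcal I_2$ decreases strictly from $\rho(R_2)$ to $0$. If $\tau_w\le\tau_s$, then case 4 holds at $\tau=\tau_w$, so $\tau_w=\tau_s$ and $\bar x=\bar y$. Conversely, the eigenvector condition says that $\bar x=\bar y$ for some $\tau$, and both invasion numbers equal 1 there. $\square$

A virus can also be guaranteed to survive by a quantity computed from each layer separately. Put $F(u)=u-u^{-1}-2\log u$ and $\mathcal E(z)=\langle\mathbf 1,F(1/(1-z))\rangle$.

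**Corollary 3.8.** *Adopt Assumptions 2.2 and 2.3, with $\rho(R_1),\rho(R_2)>1$ and $\bar x\ne\bar y$. If $\mathcal E(\bar x)\ge\mathcal E(\bar y)$, then virus 1 survives.*

*Proof.* Put $u=1/(1-\bar x)$ and $u'=1/(1-\bar y)$. If $\mathcal I_1\le1$, then (P3) with $\phi=\bar x$ gives $\langle u'-u,\bar x^2\rangle\ge0$. Now $F'(u)=\bar x^2$, and $F$ is strictly convex on $[1,\infty)$. Hence $\mathcal E(\bar y)>\mathcal E(\bar x)$, a contradiction. So $\mathcal I_1>1$. $\square$

In particular, consider two relabelled copies of one undirected graph, carrying the same homogeneous supercritical rates. They support a unique coexistence equilibrium whenever their endemic profiles differ.

For symmetric infection matrices, our condition on the recovery rates is sharp.

**Proposition 3.9.** *If $D_1$ and $D_2$ are not proportional, there are positive symmetric matrices $B_1,B_2$ for which both boundary equilibria are locally stable.*

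*Proof.* Choose $v$ with $\sum_i\delta^1_iv_i<0<\sum_i\delta^2_iv_i$. For small $\tau>0$, put $z_1=\frac12+\tau v$, $z_2=\frac12-\tau v$ and $u_k=1/(1-z_k)$. Set all off-diagonal entries of $B_k$ equal to a small positive constant, independent of $\tau$. Define the diagonal by $B_kz_k=D_ku_kz_k$. Then $B_k$ is positive, $\bar x=z_1$ and $\bar y=z_2$.

The symmetric matrix $B_1-D_1\operatorname{diag}(u_1)$ has simple largest eigenvalue 0, with eigenvector $z_1$. Since $u_1-u_2=8\tau v+O(\tau^2)$, the largest eigenvalue of $B_1-D_1\operatorname{diag}(u_2)$ is
$$\frac{8\tau}{n}\sum_i\delta^1_iv_i+O(\tau^2)<0 .$$
Thus $\mathcal I_1<1$. In the same way, $\mathcal I_2<1$. $\square$

### 3.7. Application of results to the example in Section 2.4

In system (b), direct substitution shows that $x=\frac{19}{90}(2,1)$, $y=\frac{19}{90}(1,2)$ is an equilibrium. By Theorem 3.1, it is the only coexistence equilibrium, and it attracts every trajectory with both viruses present. This holds for all recovery rates consistent with the given $R_k$.

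## 4. Further results, involving the exact stochastic process

We keep Assumption 2.3 but no longer need connectivity. An uninvadable equilibrium still exists: apply Theorem 3.1 to the matrices $R_k+\tau\mathbf 1w^\top$ and take a subsequential limit as $\tau\downarrow0$.

Fix $\epsilon\in(0,1)$. Let $(x^-,y^-)$ be any uninvadable equilibrium of the system in which $B_1$ is replaced by $(1-\epsilon)B_1$. Let $(x^+,y^+)$ be any uninvadable equilibrium of the system in which $B_2$ is replaced by $(1-\epsilon)B_2$. Define the degree vector
$$d=\mathbf 1+R_1\mathbf 1+R_2\mathbf 1 .$$

**Theorem 4.1.** *For all $q>1$, $K\ge1$ and $\theta,\epsilon\in(0,1)$, there are $T,c>0$ with the following property. Let $0<\eta\le c$, and consider any network, of any size, that satisfies Assumption 2.3 and*
$$K^{-1}\le\delta^k_i\le K,\qquad \|d\|_q\le K,\qquad r^k_{ij}\le\eta,\qquad w_i\le\eta .$$
*Suppose that the initial states of the nodes are independent, and that each node has each virus with probability at least $\theta$. Let $f\in[0,1]^n$. Then, with probability at least $1-e^{-c/\eta}$, the following hold simultaneously for all $t\in[T,e^{c/\eta}]$:*
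$$\langle f,x^-\rangle-\epsilon\le\langle f,\xi^1(t)\rangle\le\langle f,x^+\rangle+\epsilon,$$
$$\langle f,y^+\rangle-\epsilon\le\langle f,\xi^2(t)\rangle\le\langle f,y^-\rangle+\epsilon .$$

For graphs with adjacency matrices $A_k$ and typical degree $m\le n$, take $w_i=1/n$ and $R_k=(\tau_k/m)A_k$. Then $\eta$ is of order $1/m$. The only structural hypothesis is a bound on the $q$th moment of the degrees divided by $m$, so hubs and heavy tails are allowed. Taking $f=\mathbf 1_U$ controls the number of infections in any prescribed set $U$.

Theorem 3.1 alone does not imply this result, for two reasons. Its rate of convergence depends on the network. Also, when $n$ is very large, some neighbourhoods will deviate greatly from their mean. We therefore first prove a deterministic statement that is uniform over networks and allows arbitrary behaviour on a small set of nodes.

### 4.1. Dynamics of a single node

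Consider one node driven by bounded measurable inputs $h,g\ge0$:
$$\dot x=\delta^1(sh-x),\qquad \dot y=\delta^2(sg-y),\qquad s=1-x-y, \tag{4.1}$$
where $x,y,s\ge0$ and $\delta^1,\delta^2\in[K^{-1},K]$. If $(x',y')$ is driven by $(h',g')$, then $\Delta=(x-x',\,y'-y)^\top$ satisfies
$$\dot\Delta=\begin{bmatrix}-\delta^1(1+h')&\delta^1h'\\ \delta^2g'&-\delta^2(1+g')\end{bmatrix}\Delta+\begin{bmatrix}\delta^1s(h-h')\\ \delta^2s(g'-g)\end{bmatrix}. \tag{4.2}$$
The matrix has nonnegative off-diagonal entries and row sums at most $-1/K$. Its transition matrix over a time $\tau$ is therefore nonnegative, with row sums at most $e^{-\tau/K}$.

**Lemma 4.2.** *Let $\nu\in(0,1)$ and $L=2K\log(2/\nu)$. Suppose that $h\ge H\ge0$ and $g\le G$ on $[t-L,t]$, where $H,G$ are constants. Then*
$$x(t)\ge(1-\nu)\frac{H}{1+H+G},\qquad y(t)\le\frac{G}{1+H+G}+\nu .$$

*Proof.* By (4.2), it suffices to treat the constant inputs $H,G$ and the state $(0,1)$ at time $t-L$. Let $(X,Y)=(H,G)/(1+H+G)$ be the equilibrium, let $\Delta=(X-x,\,y-Y)^\top$, and let $\tau$ be the elapsed time.

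Initially both entries of $\Delta$ are at most $1-Y$. Hence $\Delta_2\le(1-Y)e^{-\tau/K}$, which proves the second claim. Since $H(1-Y)=(1+H)X$,
$$\dot\Delta_1\le\delta^1(1+H)\big(Xe^{-\tau/K}-\Delta_1\big),\qquad \Delta_1(0)=X.$$
The function $2Xe^{-\tau/(2K)}$ is a supersolution, which proves the first claim. $\square$

### 4.2. Robust convergence, uniformly over networks

**Proposition 4.3.** *For all $K\ge1$ and $\theta,\epsilon\in(0,1)$, there are $\gamma,T>0$ with the following property. Consider a network that satisfies Assumption 2.3, with $\delta^k_i\in[K^{-1},K]$ and $\|d\|_1\le K$. Let $E$ be a set of nodes with $\langle d,\mathbf 1_E\rangle\le\gamma$.*

*Let $(x,y):[0,t_*]\to\Xi$ be such that, for each $i\notin E$, we have $x_i(0)\ge\theta$ and $(x_i,y_i)$ solves (4.1) with inputs satisfying*
$$h_i\ge(R_1x)_i-\gamma d_i,\qquad g_i\le(R_2y)_i+\gamma d_i .$$
*Then, for all $t\in[T,t_*]$,*
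$$\|(x^--x(t))_+\|_1\le\epsilon/2,\qquad\|(y(t)-y^-)_+\|_1\le\epsilon/2 .$$

*Proof.* Set
$$\mu=\frac{\epsilon^3}{256},\qquad\kappa=\frac{\mu}{8K},\qquad\alpha=\frac{\kappa^2\mu}{32},\qquad\nu=\frac{\alpha}{12K},$$
and take $L$ from Lemma 4.2. We require $\gamma\le\nu$, and impose one further bound on $\gamma$ in Step 3. All times below are at most $t_*$.

Consider pairs of vectors $(H,G)$ with $0\le H\le R_1\mathbf 1$ and $0\le G\le R_2\mathbf 1+d$. Call such a pair *valid from $t_0$* if $h\ge H$ and $g\le G$ outside $E$ at all times $t\ge t_0$. The pair $(0,R_2\mathbf 1+d)$ is valid from 0. The *score* $\langle\mathbf 1,H-G\rangle$ always lies in a fixed interval of length at most $2K$.

Given a pair valid from $t_0$, put
$$u=1+H+G\le2d,\qquad X=H/u,\qquad Y=G/u .$$
By Lemma 4.2,
$$x(t)\ge X-\nu-\mathbf 1_E,\qquad y(t)\le Y+\nu+\mathbf 1_E\qquad\text{for }t\ge t_0+L. \tag{4.3}$$
We show that the score can be raised by $\alpha/2$ unless both of the following hold:
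$$\|(R_1X-H)_+\|_1+\|(G-R_2Y)_+\|_1\le\alpha, \tag{4.4}$$
$$\langle\phi,R_1\phi\rangle\le\langle u\phi,\phi\rangle+\mu\qquad\text{for all }\phi\in[0,1]^n. \tag{4.5}$$
These say that $(X,Y)$ is nearly an equilibrium, in a one-sided sense, and that virus 1 can gain little by invading it.

*Step 1: (4.4) fails.* Put $\pi=2\nu d+(R_1+R_2)\mathbf 1_E$. By reciprocity, $\|\pi\|_1\le2\nu K+\gamma\le\alpha/4$. By (4.3), the pair
$$\big(\max(H,R_1X-\pi),\ \min(G,R_2Y+\pi)\big)$$
is valid from $t_0+L$. Its score is larger by at least $\alpha-2\|\pi\|_1\ge\alpha/2$.

*Step 2: (4.4) holds and (4.5) fails.* We find a set of nodes on which virus 1 grows despite the errors. Among vectors in $[0,1]^n$ that vanish on $E$, let $v$ maximize
$$J(v)=\langle v,R_1v\rangle-\langle uv,v\rangle-2\kappa\langle d,v\rangle .$$
Take a vector violating (4.5) and set its entries on $E$ to zero. This shows that $J(v)\ge\mu-2\gamma-2\kappa K\ge\mu/2$.

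Let $\chi$ be the indicator of the support of $v$, and put $W=\chi R_1v$. Decreasing a positive entry of $v$ cannot increase $J$. Since $R_1$ is self-adjoint, it follows that
$$uv+\kappa d\chi\le W\le R_1\mathbf 1\le d,\qquad \|W\|_1\ge\langle v,R_1v\rangle\ge\mu/2. \tag{4.6}$$
In particular, $uv\le(1-\kappa)W$.

Let $\lambda\le\kappa/2$ satisfy $\gamma\le\lambda\kappa^2/8$. Suppose that $x\ge\lambda v$ on $[t-L,t]$, where $t-L\ge t_0$. On the support of $v$, during this interval,
$$h\ge\lambda W-\gamma d\ge\lambda'W,\qquad \lambda'=(1-\kappa/8)\lambda .$$
Also $v(1+\lambda'W+G)\le uv+\lambda W\le(1-\kappa/2)W$. As $\nu\le\kappa/8$, Lemma 4.2 gives
$$x(t)\ge\frac{(1-\kappa/8)^2}{1-\kappa/2}\,\lambda v\ge(1+\kappa/4)\lambda v .$$
The improvement is strict on the support of $v$, where $x$ is continuous. So if $x\ge\lambda v$ on an interval $[t',t'+L]$ with $t'\ge t_0$, this bound persists, and it improves by the factor $1+\kappa/4$ from time $t'+L$ on.

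Outside $E$ we have $x_i(t)\ge\theta e^{-Kt}$. We may therefore start on $[t_0,t_0+L]$ with
$$\lambda_0=\tfrac\kappa2\,\theta e^{-K(t_0+L)},\qquad\text{provided that }\ \gamma\le\lambda_0\kappa^2/8. \tag{4.7}$$
Repeating the improvement gives $x\ge\frac\kappa2v$ from the time
$$t_1=t_0+L\left\lceil\frac{\log(\kappa/(2\lambda_0))}{\log(1+\kappa/4)}\right\rceil\ge t_0+L$$
onwards. Hence $(\max(H,\frac\kappa4W),G)$ is valid from $t_1$.

To estimate the gain in score, use (4.6), reciprocity and (4.4):
$$\kappa\langle d\chi,X\rangle\le\langle R_1v-uv,X\rangle=\langle v,R_1X-H\rangle\le\alpha .$$
Since $H=uX\le2dX$, this gives $\langle\chi,H\rangle\le2\alpha/\kappa$. The gain is therefore at least
$$\tfrac\kappa4\|W\|_1-\langle\chi,H\rangle\ge\frac{\kappa\mu}8-\frac{2\alpha}\kappa=\frac{\kappa\mu}{16}\ge\alpha .$$

*Step 3: termination.* The score can be raised at most $4K/\alpha$ times. The map $t_0\mapsto t_1$ is increasing and depends only on $K,\theta,\epsilon$. Iterate it $\lceil4K/\alpha\rceil$ times starting from 0, and call the result $T-L$. Choose $\gamma$ to satisfy (4.7) with $t_0=T$. Then all the steps are justified. We obtain a pair that is valid from $T-L$ and satisfies (4.4) and (4.5).

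*Step 4: comparison.* Put $u^-=1/(1-x^--y^-)$, $a=(x^--X)_+$ and $b=(Y-y^-)_+$. We have
$$R_1x^-=\frac{u^-x^-}{1-\epsilon}\ge(u^-+\epsilon)x^- .$$
Lemma 3.2 with $(z,z')=(x^-,X)$, together with (4.4) and (4.5), gives
$$\langle u^-+\epsilon-u,a^2\rangle\le2\alpha+\mu .$$
The same lemma for $R_2$ with $(z,z')=(Y,y^-)$, together with (4.4) and (P3), gives
$$\langle u-u^-,b^2\rangle\le\alpha .$$
Add these and apply Lemma 3.3, noting that $u=1/(1-X-Y)$:
$$\epsilon\|a\|_2^2+\|a-b\|_3^3\le3\alpha+\mu\le\epsilon^3/64. \tag{4.8}$$
Thus $\|a\|_1\le\epsilon/8$ and $\|b\|_1\le3\epsilon/8$. Since $\nu+\|\mathbf 1_E\|_1\le2\nu\le\epsilon/8$, the proposition follows from (4.3). $\square$

With $E=\emptyset$, the proposition applies to (2.1) itself. It then bounds the settling time of the deterministic model without reference to the size or spectral gap of the network.

### 4.3. Completion of proof of Theorem 4.1

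Take $\gamma$ and $T$ from Proposition 4.3, which applies because $\|d\|_1\le\|d\|_q$. By symmetry between the viruses, it suffices to prove the lower bound on $\xi^1$ and the upper bound on $\xi^2$.

Construct the process from independent Poisson marks. For $k=1,2$, node $i$ receives $k$-recovery marks at rate $\delta^k_i$. It also receives $k$-infection marks at rate $\delta^k_id_i$, each labelled uniformly in $[0,d_i]$. A $k$-recovery mark cures virus $k$ if it is present. A $k$-infection mark infects a susceptible node if its label is at most $(R_k\xi^k)_i$.

Choose $M\ge1$ with $K^qM^{1-q}\le\gamma/2$, and call $\mathcal H=\{i:d_i>M\}$ the set of *hubs*. Then $\langle d,\mathbf 1_{\mathcal H}\rangle\le\gamma/2$. Let $\tilde\xi$ be the process in which the hubs permanently carry virus 2, while all other nodes use the same initial states and marks as in $\xi$. Then
$$\tilde\xi^1\le\xi^1,\qquad\tilde\xi^2\ge\xi^2\qquad\text{at all times}. \tag{4.9}$$
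Indeed, recovery marks preserve these inequalities. An infection mark could break them only if $(R_1\tilde\xi^1)_i>(R_1\xi^1)_i$ or $(R_2\tilde\xi^2)_i<(R_2\xi^2)_i$, and (4.9) excludes both.

Define a random path $(x,y)$ in $\Xi$ as follows. On hubs, $(x_i,y_i)=(0,1)$. Elsewhere, $(x_i,y_i)$ solves (4.1) with the random inputs
$$h=R_1\tilde\xi^1,\qquad g=R_2\tilde\xi^2,$$
starting from $x(0)=\mathbb E\tilde\xi^1(0)$ and $y(0)=\mathbb E\tilde\xi^2(0)$. The next lemma is proved in Appendix A.

**Lemma 4.4.** *For each $\sigma>0$, there is $c_0>0$, depending only on $K,M,\sigma$, such that the following holds when $\eta\le c_0$. Let $b$ be a nonnegative row vector with entries at most $\eta$ and sum at most $M$. Then, for all $t_*\ge1$,*
$$\mathbb P\Big(\sup_{t\le t_*}\big(|b(\tilde\xi^1-x)|+|b(\tilde\xi^2-y)|\big)>\sigma\Big)\le t_*e^{-c_0/\eta}.$$

Take $\sigma=\min(\gamma,\epsilon/2)$ and $t_*=e^{c_0/(3\eta)}$. Let $E$ consist of the hubs, together with each other node $i$ for which the event in Lemma 4.4 occurs when $b$ is row $i$ of $R_1$ or of $R_2$. Then
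$$\mathbb E\langle d,\mathbf 1_{E\setminus\mathcal H}\rangle\le2Ke^{-2c_0/(3\eta)} .$$
By Markov's inequality, $\langle d,\mathbf 1_E\rangle\le\gamma$ except with probability $(4K/\gamma)e^{-2c_0/(3\eta)}$. When this bound on $E$ holds, the path $(x,y)$ satisfies all the hypotheses of Proposition 4.3. That proposition is deterministic, so the dependence of $E$ on the path does no harm.

Apply Lemma 4.4 once more, with $b_j=w_jf_j$. Except with total probability $(1+4K/\gamma)e^{-2c_0/(3\eta)}$, we obtain from (4.9), for all $t\in[T,t_*]$,
$$\langle f,\xi^1\rangle\ge\langle f,x\rangle-\epsilon/2\ge\langle f,x^-\rangle-\epsilon,\qquad \langle f,\xi^2\rangle\le\langle f,y\rangle+\epsilon/2\le\langle f,y^-\rangle+\epsilon .$$
A sufficiently small $c\le c_0/3$ absorbs the constant factors. $\square$

### 4.4. Additional insights

*The bounds are close for most rates.* Repeat Step 4 with $(X,Y)$ an uninvadable equilibrium of the unperturbed system, so that there are no error terms. This shows that it lies above $(x^-,y^-)$ and, by symmetry, below $(x^+,y^+)$.

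Now consider the systems $((1-\epsilon)^jB_1,(1-\epsilon)^{-j}B_2)$ for $j\in\mathbb Z$. The lower equilibrium for $j$ can be taken as the upper equilibrium for $j+1$. The gaps $\|x^+-x^-\|_1+\|y^--y^+\|_1$ therefore telescope, and their sum over $j$ is at most 2. At most $2\epsilon^{-1/2}$ of them exceed $\epsilon^{1/2}$, whereas a fixed range of rate ratios contains of order $1/\epsilon$ values of $j$. Some perturbation is unavoidable, because in case 4 of Theorem 3.1 the rates do not determine the outcome.

*The time scale cannot be improved in general.* On the complete graph, $\eta$ is of order $1/n$. From any state, all nodes recover within unit time with probability at least $e^{-Cn}$. Both viruses are therefore likely to be extinct by time $e^{C'/\eta}$.

## 5. Examples

### 5.1. Example 1

Let both viruses use the same connected graph, so that $R_2=\lambda R_1$ with $\lambda<1$. Their recovery rates may differ. Take $\epsilon\le1-\lambda$, and let $\bar x_\epsilon$ be the endemic profile for $(1-\epsilon)R_1$. We may take $(x^-,y^-)=(\bar x_\epsilon,0)$ and $(x^+,y^+)=(\bar x,0)$.

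Put $u=1/(1-\bar x)\le d$ and $u_\epsilon=1/(1-\bar x_\epsilon)$. Lemma 3.2, applied to $(1-\epsilon)R_1$, gives $\langle(1-\epsilon)u-u_\epsilon,(\bar x-\bar x_\epsilon)^2\rangle\le0$. Since $u-u_\epsilon\ge\bar x-\bar x_\epsilon\ge0$, we obtain $\|\bar x-\bar x_\epsilon\|_3^3\le K\epsilon$.

On the event of Theorem 4.1 with $f=\mathbf 1$, the weaker virus therefore infects a fraction at most $\epsilon$ throughout $[T,e^{c/\eta}]$. The stronger virus stays within $\epsilon+(K\epsilon)^{1/3}$ of its endemic level. This proves the winner-takes-all principle of [17], at the level of infected fractions, for the exact process on general graphs of large degree.

### 5.2. Example 2

Divide the nodes into two communities of equal size. In the first graph, let each node of the first community have $4m$ neighbours in its own community and $2m$ in the other. Let each node of the second community have $2m$ neighbours in the first and $m$ in its own. In the second graph, exchange the roles of the communities. The wiring is otherwise arbitrary. Give each virus a fixed recovery rate $\delta_k$ and the infection rate $6\delta_k/(11m)$ per edge.

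Uninvadable equilibria of system (b) in Section 2.4, and of its perturbations, lift to uninvadable equilibria that are constant on each community. By compactness and uniqueness, the perturbed equilibria converge to the one in Section 3.7 as $\epsilon\to0$.

Thus, for any prescribed accuracy and all large $m$, virus 1 infects about $19/45$ of the first community and $19/90$ of the second. Virus 2 does the reverse. Starting from an initial state as in Theorem 4.1, this holds with high probability from a bounded time until time $e^{cm}$, however large $n$ is.

## 6. Conclusions

We have classified the global dynamics of two competing SIS viruses on reciprocal networks, and shown that the classification describes the exact stochastic process when degrees are large. Multiple stable outcomes, such as those in [1], require a failure of reciprocity: directed contacts, or differences between hosts that affect the two viruses differently.

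Several questions remain. Theorem 4.1 shows that a losing virus occupies a negligible fraction of the network, but it does not give the time of its complete extinction. The constants produced by our iteration are far from optimal. Finally, Lemma 3.3 is specific to two viruses, and the method does not cover three or more.

## Appendix A. Proof of Lemma 4.4

The proof compares the process with independent nodes over a bounded time window, in the spirit of [10, 11, 19]. We use the bounded differences inequality [15]. If a function $\Phi$ of independent variables changes by at most $c_j$ when the $j$th variable is changed, then
$$\mathbb P(\Phi-\mathbb E\Phi\ge\beta)\le\exp\Big(-2\beta^2\Big/\sum_jc_j^2\Big).$$
Call an event *negligible* if its probability is at most $e^{-c'/\eta}$ for all $\eta\le c'$, where $c'>0$ depends only on $K,M,\sigma$. The constants $\Lambda,\beta>0$ below will depend only on these parameters.

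**A fixed time.** Fix $t$ and put $t_0=(t-\Lambda)_+$. If $t_0>0$, condition on the history up to time $t_0$. In either case, the node states at time $t_0$ are independent.

Let $(z^1,z^2)$ solve (2.1) outside $\mathcal H$, with the hubs held at $(0,1)$, starting at time $t_0$ from the means of these states. Let $\zeta$ start from $\tilde\xi(t_0)$, with the same frozen hubs and the same marks. In $\zeta$, compare the labels with the deterministic thresholds $(R_kz^k)_j$. The nodes of $\zeta$ then evolve independently, and $\mathbb E\zeta^k=z^k$.

Let $Z_j(t')$ indicate that $\tilde\xi$ and $\zeta$ have disagreed at node $j$ at some time in $[t_0,t']$. Let $\tilde R$ be $R_1+R_2$ with the rows of the hubs set to zero. Put $N=\sum_k|R_k(\zeta^k-z^k)|$ outside $\mathcal H$, and $N=0$ on $\mathcal H$. Outside $\mathcal H$,
$$\sum_k|R_k(\tilde\xi^k-z^k)|\le\tilde RZ+N. \tag{A.1}$$
Hence $Z_j$ jumps to 1 at a rate $\lambda_j\le K(\tilde RZ+N)_j$.

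Define the row vector $\ell=\sum_{l\ge0}b(\tilde R/2M)^l$. The entries of $\tilde R$ are at most $2\eta$ and its row sums are at most $M$. Therefore
$$b\le\ell,\qquad \ell_j\le3\eta,\qquad \sum_j\ell_j\le2M,\qquad \ell\tilde R\le2M\ell .$$

Put $Q=\int_{t_0}^t\ell N\,dt'$. A variance calculation gives $\mathbb EN_j\le\sqrt{\eta M}$, so $\mathbb EQ\le2M\Lambda\sqrt{\eta M}$. Changing the trajectory of node $j$ in $\zeta$ changes $Q$ by at most $2M\Lambda\ell_j$, and $\sum_j\ell_j^2\le6M\eta$. Hence $Q\le\beta$ outside a negligible event.

Next, the process
$$\exp\Big(\frac{\ell Z(t')}{3\eta}-\int_{t_0}^{t'}\sum_j\lambda_j\big(e^{\ell_j/(3\eta)}-1\big)\Big)$$
is a martingale with initial value 1. Use Doob's maximal inequality and the bound $e^a-1\le2a$ on $[0,1]$. Except with probability $e^{-\beta/(3\eta)}$, we obtain for all $t'\in[t_0,t]$
$$\ell Z(t')\le\beta+2K\int_{t_0}^{t'}(2M\ell Z+\ell N).$$
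By Gronwall's inequality, outside a negligible event,
$$\ell Z\le A:=(1+2K)\beta e^{4KM\Lambda}\qquad\text{on }[t_0,t].$$

We now bound three differences at time $t$.

- First, $|b(\tilde\xi^k-\zeta^k)|\le\ell Z\le A$.
- Second, $|b(\zeta^k-z^k)|\le\beta$ outside a negligible event, because $\sum_jb_j^2\le M\eta$.
- Third, compare $(x,y)$ with $(z^1,z^2)$ using (4.2) and (A.1). They agree at time $t_0$ if $t_0=0$. Otherwise $t-t_0=\Lambda$, and their entries at $t_0$ differ by at most 1. Thus each of $b|x-z^1|$ and $b|y-z^2|$ is at most $Me^{-\Lambda/K}+K(2M\Lambda A+\beta)$.

Choose $\Lambda$ large and then $\beta$ small. At each fixed time $t$, we get
$$|b(\tilde\xi^1-x)|+|b(\tilde\xi^2-y)|\le\sigma/2 \tag{A.2}$$
outside a negligible event.

**All times.** Use a time grid of mesh $\tau=\sigma/(24KM^2)$. During one grid interval, each of $bx$ and $by$ changes by at most $KM^2\tau$. A node that is not a hub receives marks at rate at most $4KM$. By the bounded differences inequality, the total $b$-weight of such nodes receiving a mark in the interval is at most $5KM^2\tau$, outside a negligible event.

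The left side of (A.2) therefore changes by at most $12KM^2\tau=\sigma/2$ during the interval. A union bound over at most $1+t_*/\tau$ grid intervals proves the lemma, for sufficiently small $c_0$. $\square$
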